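\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\gL}{\Lambda}
\newcommand{\gvt}{\vartheta}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dTX}{{\dot T^*X}}

\begin{document}

\title{Regularity along a lagrangian foliation: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
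\maketitle

\section*{Abstract}
Y.~Laurent proved that a holonomic microdifferential module is regular as soon as it is
regular along all the leaves of a conic lagrangian foliation. We derive this theorem directly
from the definitions. At a very general point of the characteristic variety, generic flatness
and Nakayama's lemma turn an equation along the leaf into an equation along the
characteristic variety.

{\def\thefootnote{\relax}
\footnote{\hskip-0.6cm
{\it Mathematics Subject Classification\/}: 35A27, 32C38.\newline
{\it Key words\/}: microdifferential modules, regular singularities, lagrangian foliations.}}

\section*{Introduction}

M.~Granger asked whether a holonomic $\mathcal D$-module which is regular along a family of
hyperplanes must be regular along their intersection. Laurent answered this question in
\cite{LAU}. The positive part of his answer rests on the main result of that paper
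\cite[theorem 4.2]{LAU}:

\medskip
{\sl Let $\CM$ be a holonomic microdifferential module on an open set of a cotangent bundle
which carries a conic lagrangian foliation. If $\CM$ is regular along all the leaves, then
$\CM$ is regular.}
\medskip

The proof in \cite{LAU}, the only one we know, is an induction on the dimension which uses
three substantial theorems. The comparison theorem of Laurent--Mebkhout
\cite[theorem 2.4.2]{LME} translates regularity into a property of microfunction solutions, and
back. A Cauchy theorem from second microlocalization \cite[prop.~3.2.2]{THESE} carries this
property to hypersurfaces. Finally, a criterion of Kashiwara--Kawai
\cite[theorem 6.4.5]{KKREG} recovers the regularity of the module from that of its restrictions.

The proof given here uses none of these theorems. It involves no solutions, no operators of
infinite order and no induction on the dimension. Generically, the leaves are the fibers of the
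cotangent bundle and the characteristic variety is the conormal to a submanifold $\{t=0\}$, in
coordinates $(x,t)$. Take an equation expressing regularity along the fiber over the origin and
set $x=0$ in its coefficients. The result has exactly the form required for regularity along
$\{t=0\}$, but it holds only up to an error divisible by $x$. If the origin is very general, a
flatness argument bounds the order of this error, and inverting one elliptic operator removes it.

Testing regularity at a very general value of a parameter is a classical idea. It goes with the
easy direction of Deligne's criterion by curves for connections (\cite{DEL}, see also
\cite[\S1]{ANDRE}). Lattices built from the powers of an Euler operator come from
G\'erard--Levelt \cite{GL}, and their microlocal counterpart from Kashiwara--Oshima \cite{KO}.

Section 1 contains the definitions and a standard lemma on generators. The passage from a
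fiber to a conormal, which is the new step, is in section 2. The theorem is proved in section 3,
and section 4 returns to Granger's question.

\section{Microlocal regularity}

Let $X$ be a complex manifold of dimension $n$, $\pi:T^*X\to X$ its cotangent bundle and $\omega$
the canonical $1$-form. As in \cite{LAU}, regularity of a holonomic module is a condition outside
the zero section, so we always work on the complement $\dTX$ of that section.

We write $\CE$ for the sheaf of microdifferential operators and $\CE(k)$ for the operators of order
at most $k$. The quotient $\CO(0)=\CE(0)/\CE(-1)$ is the sheaf of holomorphic functions
homogeneous of degree $0$, that is, the structure sheaf of the projective cotangent bundle.
Besides the symbol calculus, we use the following basic facts \cite{SKK,SCHAP,KBOOK}.
\begin{itemize}
\item The ring $\CE(0)$ is coherent and has noetherian stalks. An operator of $\CE(0)$ is
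invertible in $\CE(0)$ where its symbol of order $0$ does not vanish.
\item A locally finitely generated $\CE(0)$-submodule of a coherent $\CE$-module is coherent over
$\CE(0)$. A coherent $\CE(0)$-module killed by $\CE(-1)$ is coherent over $\CO(0)$.
\item A homogeneous canonical transformation can be quantized locally: it lifts to an isomorphism
of rings of microdifferential operators compatible with orders and principal symbols.
\end{itemize}

Let $\gL$ be a conic lagrangian submanifold of $\dTX$. Following \cite{KO}, let $\CJ=\CJ_\gL$ be the
sheaf of operators of $\CE(1)$ whose symbol of order $1$ vanishes on $\gL$. We put $\CJ^0=\CE(0)$ and
$$\CK_N=\CJ^{N-1}+\CE(-1)\CJ^{N+1}\subset \CJ^N\qquad (N\ge1).$$
These are locally finitely generated left $\CE(0)$-modules. Let $\gvt\in\CJ$ be an \textsl{Euler
operator}, that is, an operator whose principal symbol has differential $\omega$ at the points of $\gL$.
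Two such operators differ by a section of $\CK_1$.

Suppose that $\gL=\{t=0,\ \xi=0\}$ in coordinates $(x,t,\xi,\tau)$ of $T^*X$. Then we may take
$\gvt=\sum t_jD_{t_j}$. If $P\in\CE(N)$ has total symbol $\sum a_j$, with $a_j$ homogeneous of degree $j$
and derivations written on the right, then
\begin{equation}\label{equ:symb}
P\in\CJ^N\iff a_j\text{ vanishes on $\gL$ to order at least $j$, for all $j>0$.}
\end{equation}
The Leibniz formula gives one implication, and induction on $N$ gives the other.

\begin{defin}\label{def:along}
An operator is \textsl{$\gL$-regular} if it belongs to $\gvt^N+\CK_N$ for some $N\ge1$.
A section $u$ of a coherent $\CE$-module $\CM$ is \textsl{$\gL$-regular at} $\mu\in\gL$ if its germ at
$\mu$ is killed by a $\gL$-regular operator. The module $\CM$ is \textsl{regular along $\gL$ at $\mu$}
if this holds for all the elements of $\CM_\mu$.
\end{defin}

\begin{defin}\label{def:regular}
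A holonomic $\CE$-module is \textsl{regular} if, for every irreducible component $\gL$ of its support, it
is regular along $\gL$ on a dense Zariski open subset of the smooth part $\gL_{\rm reg}$.
\end{defin}

These are definitions 2.1 and 2.3 of \cite{LAU}. Indeed, the V-filtration along $\gL$ satisfies
$V_0\CE=\bigcup\CJ^k$ and $V_{-1}\CE=\CE(-1)V_0\CE$, so that by (\ref{equ:symb})
$$\CK_N=\bigl(\CE(N-1)\cap V_0\CE\bigr)+\bigl(\CE(N)\cap V_{-1}\CE\bigr).$$
Their agreement with the definitions of \cite{KKREG} is \cite[theorem 3.1.7]{THESE}; the proof
below does not use it.

Let $h$ be a local invertible operator of order $-1$. Conjugation by $h$ preserves principal symbols, so
$h\CJ=\CJ h$ and $\CK_N\CJ^l+\CJ^l\CK_N\subset\CK_{N+l}$. Hence a product of $\gL$-regular operators
is $\gL$-regular, and the set $\gvt^N+\CK_N$ does not depend on the choice of $\gvt$. It follows that
the definitions are invariant under quantized canonical transformations, and in particular under
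conjugation by $h$. As $\gL$ is involutive, we also have
\begin{equation}\label{equ:comm}
[\CJ^k,\CJ^l]\subset\CJ^{k+l-1}\qquad(k+l\ge1).
\end{equation}

The next lemma is a standard part of the theory of microcharacteristic varieties (see
\cite{THESE,BFUNCT}). We include a proof. The device of gaining orders by taking powers of an equation
also appears in \cite[theorem 3.4]{BFUNCT}.

\begin{lem}\label{lem:gen}
Let $\CM$ be a coherent $\CE$-module, generated by sections $u_1,\dots,u_r$.
\begin{enumerate}
\item If each $u_i$ is $\gL$-regular at $\mu$, then $\CM$ is regular along $\gL$ at $\mu$.
\item The points where $\CM$ is not regular along $\gL$ form a closed analytic subset of $\gL$.
\end{enumerate}
\end{lem}

\begin{proof}
1) We work with stalks at $\mu$. Put $A=\bigcup\CJ^k$ and $M_k=\sum_i\CJ^ku_i$, with
$\CJ^{-1}=0$ and $M_{-1}=0$. Choose for each $i$ a $\gL$-regular operator killing $u_i$, and let
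$F\in\gvt^m+\CK_m$ be their product. By (\ref{equ:comm}), $FM_k\subset M_{k+m-1}$.

By (\ref{equ:comm}) again, the ring $\bigoplus\CJ^k/\CJ^{k-1}$ is generated over $\CE(0)_\mu$ by finitely
many central elements, so it is noetherian. Let $v\in M_0$. The graded module of the filtration
$Av\cap M_k$ is a submodule of $\bigoplus M_k/M_{k-1}$, hence is finitely generated. Lift homogeneous
generators to $Av$ and choose $c$ such that the lifts lie in $\CJ^cv$. Induction on $k$ gives
$Av\cap M_k\subset\CJ^{k+c}v$. Therefore
$$F^{c+1}v\in Av\cap M_{(c+1)(m-1)}\subset\CJ^{(c+1)m-1}v,$$
and $v$ is $\gL$-regular. Any element of $\CM_\mu$ is of the form $h^{-k}v$ with $v\in M_0$, so it is
$\gL$-regular too.

2) A section $u$ fails to be $\gL$-regular at the points of $\gL$ which lie in the supports of all
the modules $(\CE(0)\gvt^N+\CK_N)u/\CK_Nu$, $N\ge1$. These modules are coherent over $\CO(0)$, so those
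points form a closed analytic set. By 1), the set in question is the union of these sets for
$u=u_1,\dots,u_r$.
\end{proof}

\section{From the fibers to a conormal}

In this section $X$ has coordinates $(x_1,\dots,x_d,t_1,\dots,t_q)$, with $d\ge0$ and $q\ge1$. We work on an
open set $U\subset\{\tau_1\ne0\}$ and put
$$\gL=\{t=0,\ \xi=0\}\cap U,\qquad \gvt=\sum t_jD_{t_j},\qquad h=D_{t_1}^{-1}.$$
Let $\CM$ be a coherent $\CE$-module on $U$ with support in $\gL$. A \textsl{lattice} of $\CM$ is a coherent
$\CE(0)$-submodule which generates $\CM$ over $\CE$.

For $\mu\in\gL$, let $\Phi_\mu$ be the fiber of $\pi$ through $\mu$, and let $\fm_\mu$ be the ideal of
$\C[x]$ generated by the $x_i-x_i(\mu)$. The ring $\C[x]$ acts on the left on all $\CE(0)$-modules.

\begin{lem}\label{lem:flat}
Let $\CL$ be a lattice of $\CM$. For all $\mu$ in a dense open subset of $\gL$,
$$\CL_\mu\cap\fm_\mu\CM_\mu=\fm_\mu\CL_\mu.$$
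\end{lem}

\begin{proof}
The sheaf $\CF=\CL/h\CL$ is coherent over $\CO(0)$ and supported in $\gL$. Locally it is killed by a power
of the ideal $\CI$ of $\gL$. The finitely many nonzero quotients $\CI^j\CF/\CI^{j+1}\CF$ are coherent over
$\CO(0)/\CI$, hence locally free on a dense open subset of $\gL$. Take $\mu$ in this subset.

The ring $(\CO(0)/\CI)_\mu$ consists of the germs of holomorphic functions of $x$ and of the
$\tau_j/\tau_1$, so it is flat over $\C[x]$. Thus $\CF_\mu$ is flat over $\C[x]$. Now
$\CM_\mu=\bigcup_j h^{-j}\CL_\mu$, and $h$ commutes with $x$, so each quotient
$h^{-j}\CL_\mu/h^{-j+1}\CL_\mu$ is isomorphic to $\CF_\mu$ over $\C[x]$. Flatness is stable under extensions
and increasing unions, hence $\CM_\mu/\CL_\mu$ is flat over $\C[x]$. The map
$\CL_\mu/\fm_\mu\CL_\mu\to\CM_\mu/\fm_\mu\CM_\mu$ is therefore injective.
\end{proof}

\begin{prop}\label{prop:key}
Let $u$ be a section of $\CM$ on $U$. There is a meagre subset $S$ of $\gL$ with the following property: if
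$\mu\in\gL\setminus S$ and $u$ is $\Phi_\mu$-regular at $\mu$, then $u$ is $\gL$-regular at $\mu$.
\end{prop}

\begin{proof}
We may assume that $\CM=\CE u$. For $N\ge1$, the module
$$\CL_N=(\CE(0)\gvt^N+\CK_N)\,u$$
contains $u$, so it is a lattice. Let $S$ be the union of the nowhere dense sets which
lemma \ref{lem:flat} excludes for $\CL_1,\CL_2,\dots$ Take $\mu\notin S$ such that $u$ is $\Phi_\mu$-regular
at $\mu$. After a translation, $x(\mu)=0$. We work with stalks at $\mu$ and write $\fm=\fm_\mu$ and
$\Phi=\Phi_\mu=\{x=0,\ t=0\}$.

Setting $x=0$ in the total symbol of an operator changes it by an element of the right ideal
$\fm\CE=\sum x_i\CE$. A function which vanishes to order $j$ on $\Phi$ becomes a function which vanishes to
order $j$ on $\{t=0\}$, hence on $\gL$. So (\ref{equ:symb}), applied to $\Phi$ and to $\gL$, gives
$\CJ_\Phi^k\subset\CJ_\gL^k+\fm\CE$ for all $k$. It follows that
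$$\CJ_\Phi^{N-1}+\CJ_\Phi^{N+1}h\subset\CK_N+\fm\CE.$$
Moreover $\gvt_\Phi=\gvt+\sum x_iD_{x_i}$ is an Euler operator for $\Phi$, and its two terms commute, so
$\gvt_\Phi^N\in\gvt^N+\fm\CE$. The equation satisfied by $u$ along $\Phi$ thus provides $N\ge1$ and
$R\in\CK_N$ such that
$$(\gvt^N+R)\,u\in\fm\CM.$$

This element also belongs to $\CL_N$, hence to $\fm\CL_N$ by the choice of $\mu$. In other words,
$$(\gvt^N+R)\,u=(B\gvt^N+R')\,u\qquad\text{with } B\in\fm\CE(0),\quad R'\in\CK_N.$$
The symbol of order $0$ of $B$ vanishes at $\mu$, so $1-B$ is invertible in $\CE(0)$. The operator
$\gvt^N+(1-B)^{-1}(R-R')$ is $\gL$-regular and kills $u$.
\end{proof}

\section{Regularity along a foliation}

It remains to reach the situation of section 2. The straightening of a lagrangian foliation is
classical: see Weinstein \cite{WEIN} and, for the conic case, \cite[prop.~4.1]{LAU}. The canonical
$1$-form gives it in a few lines.

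\begin{prop}\label{prop:normal}
Let $\Omega\subset\dTX$ be an open set with a conic lagrangian foliation, and let $\gL$ be a conic lagrangian
submanifold of $\Omega$. Near every point of a dense open subset of $\gL$, there are homogeneous canonical
coordinates $(x,t,\xi,\tau)$ in which the leaves are the fibers of $(x,t)$, $\gL=\{t=0,\ \xi=0\}$ and
$\tau_1\ne0$.
\end{prop}

\begin{proof}
The form $\omega$ is the contraction of $d\omega$ with the Euler vector field, so it vanishes on every conic
lagrangian submanifold. Locally the leaves are the fibers of a submersion $f$ to $\C^n$. On a dense open subset
of $\gL$ the rank of $f|_\gL$ is locally constant. Near a point of this subset, we can choose the coordinates
of $\C^n$ so that $f=(x,t)$, $t$ vanishes on $\gL$ and the $dx_i$ are independent on $\gL$.

Since $\omega$ vanishes on the leaves, $\omega=\sum\xi_i\,dx_i+\sum\tau_j\,dt_j$ for some holomorphic functions
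$\xi_i$ and $\tau_j$. Since $d\omega$ is nondegenerate, $(x,t,\xi,\tau)$ is a system of coordinates, and the
expression of $\omega$ shows that it is canonical and homogeneous. Since $\omega$ vanishes on $\gL$, so do the
$\xi_i$, and $\gL=\{t=0,\ \xi=0\}$ by dimension. Finally $\omega$ has no zero on $\dTX$, so $\tau\ne0$ on $\gL$,
and we renumber the $t_j$.
\end{proof}

\begin{thm}[Laurent]\label{thm:main}
Let $\CM$ be a holonomic $\CE$-module on a conic open subset $\Omega$ of $T^*X$ endowed with a conic lagrangian
foliation. If $\CM$ is regular along every leaf, then $\CM$ is regular on $\Omega$.
\end{thm}

\begin{proof}
Let $\gL$ be an irreducible component of the support of $\CM$ in $\Omega\cap\dTX$. The manifold $\gL_{\rm reg}$ is
connected. By lemma \ref{lem:gen}.2, it suffices to find one point of it at which $\CM$ is regular along $\gL$.

Choose a point of $\gL_{\rm reg}$ which lies on no other component and where proposition \ref{prop:normal}
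applies. After a quantized canonical transformation, we are near this point in the situation of section 2, the
leaves are the fibers of $\pi$, and $\CM$ is generated by sections $u_1,\dots,u_r$. By Baire's theorem, some
$\mu\in\gL$ lies outside the meagre sets attached to these sections by proposition \ref{prop:key}.

By hypothesis, each $u_i$ is $\Phi_\mu$-regular at $\mu$. Hence each $u_i$ is $\gL$-regular at $\mu$, and
$\CM$ is regular along $\gL$ at $\mu$ by lemma \ref{lem:gen}.1.
\end{proof}

\begin{rem}
The hypothesis was used at a single point of each component. It is therefore enough to assume that each
component contains a non-meagre set of points $\mu$ such that $\CM$ is regular at $\mu$ along the leaf through
$\mu$. Indeed, countably many of the charts above cover a dense open subset of the component, so one of them
meets this set in a non-meagre set.
\end{rem}

\section{Applications and examples}

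We indicate how the applications of \cite[\S5]{LAU} follow. As there, they need one more result, due to
Kashiwara--Kawai \cite[theorem 4.1.1]{KKHOUCH}: a regular holonomic $\CE$-module is regular along every conic
lagrangian submanifold.

\begin{cor}\label{cor:sigma}
Let $\Omega\subset\dTX$ carry a conic lagrangian foliation, and let $\Sigma$ be a union of leaves. Let $\CM$ be a
holonomic $\CE$-module on $\Omega$, supported in $\Sigma$ and regular along the leaves contained in $\Sigma$.
Then $\CM$ is regular along every conic lagrangian submanifold of $\Omega$.
\end{cor}

\begin{proof}
The module vanishes along the other leaves, so theorem \ref{thm:main} applies.
\end{proof}

\begin{ex}
Take the foliation by the fibers of $\pi$ and $\Sigma=\pi^{-1}(Y)$, where $Y$ is a submanifold of $X$. Outside
the zero section, a holonomic module supported in $\Sigma$ and regular along the conormals to the points of $Y$
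is regular along $T^*_YX$. Laurent shows in \cite[\S6]{LAU} that the condition on the support cannot be dropped.
\end{ex}

\begin{ex}
The conormals to the affine hyperplanes foliate $\dot T^*\C^n$. Let $\Sigma$ be the union of the conormals to the
hyperplanes containing a linear subspace $Z$. A holonomic module supported in $\Sigma$ and regular along these
conormals is regular along the conormal to $Z$. This is the positive part of the answer to Granger's question.
\end{ex}

\end{document}
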